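\documentclass[letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}[lem]{Fact}
\newtheorem{defi}[lem]{Definition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claimproof}
{\begin{proof}[Proof of Claim~\theclaim]\renewcommand{\qedsymbol}{$\blacktriangleleft$}}
{\end{proof}}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\,\mathsf{d}}

\title{A short proof of the Hamiltonicity criterion\\ for inhomogeneous random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

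\begin{document}
\maketitle

\begin{abstract}
Garbe, Hladk\'y and Piga determined the graphons $W$ for which $\G(n,W)$ has a Hamilton cycle asymptotically almost surely. We give a short, self-contained proof of their theorem that does not use the regularity lemma. Hall's theorem, applied to a sparse random subgraph, partitions the vertices into $o(n)$ cycles. These are then merged along $4$-cycles, which are supplied by the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

In the binomial random graph $\G(n,p)$, Hamiltonicity is governed by the vertex degrees. P\'osa~\cite{Posa} showed that the threshold has order $\frac{\ln n}{n}$, and Koml\'os and Szemer\'edi~\cite{KS} showed that it coincides with the threshold for minimum degree~$2$. When the edge probabilities vary from pair to pair, global obstructions appear as well.

The standard dense model of this kind is due to Lov\'asz and Szegedy~\cite{LS}. Fix an atomless standard probability space $(\Omega,\mu)$ and a \emph{graphon}, that is, a measurable function $W:\Omega^2\to[0,1]$ with $W(x,y)=W(y,x)$. The random graph $\G(n,W)$ has vertex set $[n]$ and is sampled as follows.
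\begin{enumerate}[label=(GS\arabic*),leftmargin=*]
\item Each vertex $i$ independently receives a \emph{type} $X_i\in\Omega$ with law $\mu$.
\item Given the types, each pair $ij$ independently becomes an edge with probability $W(X_i,X_j)$.
\end{enumerate}
Subsets of $\Omega$ are always measurable, and $W$ \emph{vanishes} on a set if it is zero almost everywhere there. An event holds \emph{asymptotically almost surely} (a.a.s.) if its probability tends to $1$ as $n\to\infty$.

Call $W$ \emph{connected} if it does not vanish on $S\times(\Omega\setminus S)$ for any $S$ with $0<\mu(S)<1$. For $x\in\Omega$ and $\alpha\ge0$, put
\[
\deg_W(x):=\int_\Omega W(x,y)\diff\mu(y)
\qquad\text{and}\qquad
h(\alpha):=\mu\bigl(\{x\in\Omega:\deg_W(x)\le\alpha\}\bigr).
\]
Hladk\'y and Viswanathan~\cite{HV} proved that $\G(n,W)$ is a.a.s.\ connected exactly when $W$ is connected and $h(\alpha)=o(\alpha)$ as $\alpha\searrow0$. Garbe, Hladk\'y and Piga~\cite{GHP} found that Hamiltonicity requires just one more condition. The purpose of this paper is to give a simpler proof of their result.

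\subsection{Peninsulae}

\begin{defi}[\cite{GHP}]\label{def:peninsula}
A \emph{peninsula} of $W$ is a pair of disjoint sets $A,B\subseteq\Omega$ such that $W$ vanishes on $A\times(A\cup B)$, and $\mu(A)=a$ and $\mu(B)=1-2a$ for some $a\in(0,\frac12]$.
\end{defi}

The remaining set $C:=\Omega\setminus(A\cup B)$ has the same measure as $A$, and vertices with type in $A$ must find all their neighbours among those with type in $C$. About half of the time there are too few of the latter.

\subsection{Main result}

\begin{thm}[Garbe, Hladk\'y and Piga~\cite{GHP}]\label{thm:main}
Let $W$ be a graphon. The random graph $\G(n,W)$ a.a.s.\ has a Hamilton cycle provided that
\begin{enumerate}[label=(\Roman*)]
\item\label{c1} $W$ is connected,
\item\label{c2} $h(\alpha)/\alpha\to0$ as $\alpha\searrow0$, and
\item\label{c3} $W$ has no peninsula.
\end{enumerate}
Each of the three conditions is necessary, in the following strong sense.
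\begin{enumerate}[label=(\Alph*)]
\item\label{n1} If \ref{c1} fails, then $\G(n,W)$ is a.a.s.\ disconnected.
\item\label{n2} If $\liminf_{\alpha\searrow0}h(\alpha)/\alpha>0$, then $\liminf_n\Prob[\G(n,W)\text{ has an isolated vertex}]>0$. The same holds with $\limsup$ in both places.
\item\label{n3} If \ref{c3} fails and $t=o(\sqrt n)$, then the probability that some matching of $\G(n,W)$ covers at least $n-t$ vertices is at most $\frac12+o(1)$.
\end{enumerate}
\end{thm}

We have added the $\limsup$ form of~\ref{n2} because its hypothesis is the exact negation of~\ref{c2}. We first prove the necessity statements, following~\cite{GHP} for~\ref{n1} and~\ref{n3}. Part~\ref{n2} goes back to~\cite{HV}; see also~\cite{GKP}.

\subsubsection{Necessity of condition~\ref{c1}}
Let $W$ vanish on $S\times(\Omega\setminus S)$, where $0<\mu(S)<1$. A.a.s.\ both $S$ and $\Omega\setminus S$ contain some of the types, and almost surely no edge joins the two resulting classes of vertices.

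\subsubsection{Necessity of condition~\ref{c2}}
Choose a set $Y\subseteq\Omega$ of measure $q:=\min\{h(\frac1n),\frac1n\}$ on which $\deg_W\le\frac1n$. Let $\cE_i$ be the event that $i$ is isolated and is the only vertex with type in $Y$. Given $X_i=x\in Y$, each of the other vertices independently spoils $\cE_i$ with probability at most $q+\deg_W(x)\le\frac2n$. The events $\cE_i$ are disjoint, so an isolated vertex exists with probability at least
\[
nq\bigl(1-\tfrac2n\bigr)^{n-1}=\bigl(e^{-2}+o(1)\bigr)\min\bigl\{nh(\tfrac1n),1\bigr\}.
\]
As $h$ is monotone, $nh(\frac1n)$ has the same lower and upper limits as $h(\alpha)/\alpha$. This gives both forms of~\ref{n2}.

\subsubsection{Necessity of condition~\ref{c3}}
Let $(A,B)$ be a peninsula, and let $N_A$ and $N_C$ count the types in $A$ and in $C=\Omega\setminus(A\cup B)$. By the remark after Definition~\ref{def:peninsula}, almost surely every matching misses at least $N_A-N_C$ vertices. This difference is a sum of $n$ independent copies of a variable with mean $0$ and variance $2\mu(A)>0$. Hence $\Prob[N_A-N_C>t]\to\frac12$ by the central limit theorem.

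\subsubsection{Outline of the proof}
In Section~\ref{sec:typical} we extract two properties of $\G(n,W)$ from the hypotheses. Condition~\ref{c2} makes the $k$-th smallest degree at least $10k$, for all $k$ up to a small multiple of $n$. Conditions~\ref{c1} and~\ref{c3} give many edges between any two large sets whose sizes add up to nearly $n$.

In Section~\ref{sec:proof} we show that every large graph with these properties is Hamiltonian. We cover the vertices of low degree greedily by paths. Call an edge \emph{good} if it lies in many $4$-cycles. At every vertex all but a few edges are good, and we find a short path $Q$ such that each good edge forms a $4$-cycle with many edges of $Q$. A lemma from Section~\ref{sec:factor} then extends our paths, using good edges only, to a spanning system of $o(n)$ cycles. Each of these cycles has a good edge, and so can be opened there and inserted into the cycle containing $Q$.

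The proof in~\cite{GHP} applies the regularity lemma twice and uses fractional matching duality, connected matchings and a reservoir. Its vertex absorbers are blown-up odd cycles, found by hypergraph supersaturation and Ramsey's theorem. None of this is needed here. We do keep two ideas from~\cite{GHP}: weak* limits are used to detect a peninsula, and vertices of low degree are treated greedily in order of degree.

Our second property is a form of \emph{robust expansion}. K\"uhn, Osthus and Treglown~\cite{KOT} used the regularity lemma to prove that robustly expanding digraphs of linear minimum semidegree are Hamiltonian. Proofs without that lemma were given by Lo and Patel~\cite{LP} and, using containers and sorting networks, by DeBiasio~\cite{DeB}. We use none of these results, but the plan of combining an absorber with a cover by few cycles is that of~\cite{LP}, which builds on the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Lo and Patel absorb arbitrary paths, and for this they construct `ladders' and embed them in a cycle. Our main simplification is that only paths whose ends form a good edge have to be absorbed, so that an absorber is a single edge. Merging two cycles along a $4$-cycle is the classical patching operation; see Karp~\cite{Karp}.

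\section{Preliminaries}

\subsection{Graphs}
For vertex sets $S,T$ of a graph, which may overlap, $e(S,T)$ is the number of pairs $(u,v)\in S\times T$ such that $uv$ is an edge. Digraphs may have loops and pairs of opposite arcs, and $e_D(I,J)$ is the number of arcs of $D$ from $I$ to $J$. A \emph{cycle factor} of $D$ is a spanning family of vertex-disjoint directed cycles, where lengths $1$ and $2$ are allowed. Equivalently, it is a system of distinct representatives of the out-neighbourhoods. Hall's theorem~\cite{Hall} therefore takes the following form.

\begin{fact}\label{fact:hall}
If a digraph $D$ on $N$ vertices has no cycle factor, then $e_D(I,J)=0$ for some vertex sets $I,J$ with $|I|+|J|=N+1$.
\end{fact}

\subsection{Probability theory}
The only concentration inequality we use is the Chernoff bound~\cite[Section~2.1]{JLR}.

\begin{fact}\label{fact:chernoff}
Let $Z$ be a finite sum of independent random variables with values in $[0,1]$. Then $\Prob[Z\le\Exp Z-t]\le\exp(-t^2/(2\Exp Z))$ for $t>0$. In particular, $\Prob[Z\le\frac12\Exp Z]\le\exp(-\Exp Z/8)$.
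\end{fact}

\subsection{Graphons}
By the isomorphism theorem for standard probability spaces, we may assume from now on that $\Omega=[0,1]$ and that $\mu$ is the Lebesgue measure. If the vertex $v$ of $\G(n,W)$ has the $i$-th smallest type, let $\Omega_v:=[\frac{i-1}n,\frac in)$. For $S\subseteq[n]$, let $\Omega_S:=\bigcup_{v\in S}\Omega_v$. The next lemma is standard (compare~\cite[Lemma~10.16]{Lovasz}), and we prove it for completeness.

\begin{lem}\label{lem:sampling}
For every $\eps>0$, a.a.s.\ $\G(n,W)$ satisfies $e(S,T)\ge n^2\int_{\Omega_S\times\Omega_T}W-\eps n^2$ for all $S,T\subseteq[n]$.
\end{lem}
\begin{proof}
For a bounded measurable function $K$ on $\Omega^2$, let $K_n$ equal $K(X_u,X_v)$ on $\Omega_u\times\Omega_v$ for $u\ne v$, and $0$ elsewhere. Then $\Exp\|K_n\|_1\le\|K\|_1$. Applying this to $W-K$ gives $\Exp\|W_n-W\|_1\le\Exp\|K_n-K\|_1+2\|W-K\|_1$. For continuous $K$, the first term on the right tends to $0$ by the Glivenko--Cantelli theorem. Continuous functions are dense in $L^1$, so a.a.s.\ $\|W_n-W\|_1\le\eps/2$.

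Given the types, $e(S,T)$ has mean $n^2\int_{\Omega_S\times\Omega_T}W_n$. By Fact~\ref{fact:chernoff} for $\frac12e(S,T)$, it falls $\eps n^2/2$ below its mean with probability at most $\exp(-\eps^2n^2/16)$. A union bound over the $4^n$ pairs $(S,T)$ finishes the proof.
\end{proof}

\subsection{Functional analysis}
We need the following case of the Banach--Alaoglu theorem~\cite[Chapter~5]{Folland}.

\begin{fact}\label{fact:weak}
Every sequence of sets $S_j\subseteq\Omega$ has a subsequence with a \emph{weak* limit}, that is, a measurable function $f:\Omega\to[0,1]$ such that $\mu(S_j\cap Y)\to\int_Yf$ along the subsequence, for every $Y\subseteq\Omega$.
\end{fact}

\section{Typical structure of \texorpdfstring{$\G(n,W)$}{G(n,W)}}\label{sec:typical}

Given $0<\nu\le\tau\le\frac12$, we consider two properties of an $n$-vertex graph with degrees $d_1\le\dots\le d_n$.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
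\item\label{T1} $d_k\ge10k$ whenever $1\le k\le2\tau n$.
\item\label{T2} $e(S,T)\ge\nu n^2$ whenever $|S|,|T|\ge\tau n$ and $|S|+|T|\ge(1-\nu)n$.
\end{enumerate}

\subsection{Low-degree vertices}
The first half of the next proof estimates the Laplace transform of $\deg_W$, a tool used systematically by Gacit\'ua Fuentes, Kiwi and Pavez-Sign\'e~\cite{GKP}.

\begin{prop}\label{prop:degrees}
If $W$ satisfies~\ref{c2}, then there is $\tau\in(0,\frac12]$ such that $\G(n,W)$ a.a.s.\ satisfies~\ref{T1}.
\end{prop}
\begin{proof}
Put $p_i:=\deg_W(X_i)$. Given $X_i$, the degree of $i$ is binomial with parameters $n-1$ and $p_i$. By Fact~\ref{fact:chernoff}, the expected number of vertices $i$ of degree less than $np_i/4$ is at most
\[
n\,\Exp\bigl[e^{-np_1/16}\bigr]=\int_0^\infty n\,h(16s/n)\,e^{-s}\diff s .
\]
By~\ref{c2}, the integrand tends to $0$ pointwise. It is also $O(se^{-s})$ uniformly in $n$, because $h(\alpha)/\alpha$ is bounded. So the integral tends to $0$, and a.a.s.\ every vertex $i$ has degree at least $np_i/4$.

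Choose $\tau\in(0,\frac12]$ so that $h(\alpha)\le\alpha/240$ for all $\alpha\le80\tau$. For $1\le k\le2\tau n$, the probability that at least $k$ vertices $i$ have $p_i\le40k/n$ is at most
\[
\binom nk h(40k/n)^k\le\Bigl(\frac{3n}{k}\,h(40k/n)\Bigr)^k\le2^{-k}.
\]
For each fixed $k$ the middle expression tends to $0$ by~\ref{c2}. By dominated convergence, so does its sum over all $k\le2\tau n$. Thus a.a.s., for each such $k$, fewer than $k$ vertices have degree at most $10k$.
\end{proof}

\subsection{Edges between large sets}

\begin{prop}\label{prop:expansion}
If $W$ satisfies~\ref{c1} and~\ref{c3}, then for every $\tau\in(0,\frac12]$ there is $\nu\in(0,\tau]$ such that $\G(n,W)$ a.a.s.\ satisfies~\ref{T2}.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:sampling}, it is enough to find $\nu\in(0,\tau]$ such that $\int_{S\times T}W\ge2\nu$ for all $S,T\subseteq\Omega$ with $\mu(S),\mu(T)\ge\tau$ and $\mu(S)+\mu(T)\ge1-\nu$. If there is no such $\nu$, then there are sets $S_j,T_j$ of measure at least $\tau$ with $\mu(S_j)+\mu(T_j)\ge1-o(1)$ and $\int_{S_j\times T_j}W\to0$. By Fact~\ref{fact:weak}, we may assume that the two sequences have weak* limits $f$ and $g$. Then
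\[
\int_{S_j\times T_j}K\longrightarrow\int_{\Omega^2}f(x)g(y)K(x,y)\diff x\diff y
\]
whenever $K$ is the indicator of a rectangle. By linearity and density, the same holds for every $K\in L^1(\Omega^2)$. Taking $K=W$ shows that $W$ vanishes on $\{f>0\}\times\{g>0\}$.

We have $\int f,\int g\ge\tau$ and $\int f+\int g\ge1$. Since $f,g\le1$, we can choose sets $S\subseteq\{f>0\}$ and $T\subseteq\{g>0\}$ of positive measure with $\mu(S)+\mu(T)=1$. Put $A:=S\cap T$ and $B:=S\triangle T$, so that $\mu(B)=1-2\mu(A)$. If $\mu(A)=0$, then $T$ is the complement of $S$ up to a null set, contrary to~\ref{c1}. Otherwise $(A,B)$ is a peninsula, because $A\times(A\cup B)\subseteq(S\times T)\cup(T\times S)$. This contradicts~\ref{c3}.
\end{proof}

\section{Cycle factors with few cycles}\label{sec:factor}

If Hall's condition holds with many arcs to spare, then it survives in a sparse random subdigraph, whereas factors with many cycles are too rare to survive. The rarity of such factors has been exploited before in combination with permanent estimates, for instance by Frieze and Krivelevich~\cite{FK}.

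\begin{lem}\label{lem:factor}
Let $c>0$ and let $N$ be sufficiently large. Suppose that $D$ is a digraph on $N$ vertices in which $e_D(I,J)\ge cN\min\{|I|,|J|\}$ whenever $|I|+|J|>N$. Then $D$ has a cycle factor with at most $N/\sqrt{\ln N}$ cycles.
\end{lem}
\begin{proof}
Form $D'$ by keeping each arc of $D$ independently with probability $p:=(\ln N)^2/N$. Consider the pairs $(I,J)$ with $|I|+|J|=N+1$ whose smaller set has size $s\ge1$. The larger set omits $s-1$ vertices, so there are at most $2N^{2s-1}\le N^{2s}$ such pairs. By Fact~\ref{fact:hall}, the probability that $D'$ has no cycle factor is at most
\[
\sum_{s\ge1}N^{2s}(1-p)^{cNs}\le\sum_{s\ge1}\bigl(N^2e^{-c(\ln N)^2}\bigr)^s=o(1).
\]

Let $k:=\lceil N/\sqrt{\ln N}\rceil$. In a factor with at least $k$ cycles, mark one vertex on each of $k$ cycles. The factor is determined by the marked set and the successors of the $N-k$ unmarked vertices, since the arc leaving a marked vertex must close up the maximal path that ends there. Hence there are at most $2^NN^{N-k}$ such factors. The expected number of them in $D'$ is at most
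\[
2^NN^{N-k}p^N\le\bigl(2(\ln N)^2e^{-\sqrt{\ln N}}\bigr)^N=o(1).
\]
So some outcome $D'$ has a cycle factor, but none with $k$ or more cycles.
\end{proof}

\section{Proof of the main part of Theorem~\ref{thm:main}}\label{sec:proof}

By Propositions~\ref{prop:degrees} and~\ref{prop:expansion}, it remains to prove the following deterministic statement.

\begin{prop}\label{prop:deterministic}
Let $0<\nu\le\tau\le\frac12$ and let $n$ be sufficiently large. Then every $n$-vertex graph $G=(V,E)$ satisfying~\ref{T1} and~\ref{T2} is Hamiltonian.
\end{prop}

List the vertices as $v_1,\dots,v_n$, where $v_k$ has degree $d_k$. Put
\[
\ell:=\lfloor\nu n/5\rfloor\qquad\text{and}\qquad H:=\{v_{\ell+1},\dots,v_n\}.
\]
Then $\nu n/6\le\ell\le\tau n/5$, and every vertex of $H$ has degree at least $10\ell$ by~\ref{T1}. Inside $H$, our two hypotheses combine into one inequality.

\begin{claim}\label{cl:edges}
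If $S,T\subseteq H$ and $|S|+|T|\ge n-5\ell$, then $e(S,T)\ge5\ell\min\{|S|,|T|\}$.
\end{claim}
\begin{claimproof}
Assume that $s:=|S|\le|T|$. If $s\ge\tau n$, then~\ref{T2} gives $e(S,T)\ge\nu n^2\ge5\ell s$. Otherwise $\ell+s\le2\tau n$, and by~\ref{T1} the degrees of the vertices of $S$ add up to at least $d_{\ell+1}+\dots+d_{\ell+s}\ge s(10\ell+5s)$. At most $s+5\ell$ vertices lie outside $T$, so $e(S,T)\ge s(10\ell+5s)-s(s+5\ell)\ge5\ell s$.
\end{claimproof}

\subsubsection*{Step 1: Covering the low-degree vertices}
We grow a system $\cP$ of vertex-disjoint paths in rounds $k=1,\dots,\ell$. In round $k$, add $v_k$ as a one-vertex path if it is not yet covered. Then, as long as $v_k$ has degree less than $2$ in $\cP$, attach an uncovered neighbour to it. Such a neighbour exists, because $d_k\ge10k$ and the first $k$ rounds cover at most $3k$ vertices.

At the end, $v_1,\dots,v_\ell$ are internal vertices of their paths, so all paths of $\cP$ have their ends in $H$. The set $U:=V\setminus V(\cP)$ satisfies $U\subseteq H$ and $|U|\ge n-3\ell$. In particular, each vertex of $U$ has at least $\ell$ neighbours in $U$.

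\subsubsection*{Step 2: Finding good edges}
Call $(a,b)\in U^2$ an \emph{absorber} for $(u,v)\in V^2$ if $ua,ab,bv\in E$. (We do not require the four vertices to be distinct.) Put $\eta:=(\nu/6)^3$. An edge $uv$ is \emph{good} if $(u,v)$ has at least $\eta n^2$ absorbers, and \emph{bad} otherwise. This does not depend on the order of $u$ and $v$.

\begin{claim}\label{cl:good}
Every vertex is incident with at most $4\ell$ bad edges.
\end{claim}
\begin{claimproof}
Otherwise some vertex $u$ is joined by bad edges to all the vertices of a set $B\subseteq U$ of size $\ell$. By the Cauchy--Schwarz inequality, the number of triples $(a,b,v)\in B\times U\times B$ with $ab,bv\in E$ is
\[
\sum_{b\in U}e(B,\{b\})^2\ge\frac{e(B,U)^2}{n}\ge\frac{\ell^4}{n}\ge\ell\cdot\eta n^2 .
\]
In each such triple, $(a,b)$ is an absorber for $(u,v)$. So $uv$ is good for some $v\in B$, a contradiction.
\end{claimproof}

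In particular, good edges exist, as the vertices of $H$ have degree at least $10\ell$.

\subsubsection*{Step 3: Building an absorbing path}

\begin{claim}\label{cl:connect}
If $Y\subseteq H$ and $|Y|\ge n-4\ell$, then any two vertices of $Y$ are joined in $G[Y]$ by a path of length at most $r:=\lceil6/\nu\rceil$.
\end{claim}
\begin{claimproof}
Let $Y_j$ be the ball of radius $j$ around a given vertex in $G[Y]$, and suppose that $Y_r\ne Y$. For $0\le j<r$, the sets $Y_j$ and $Y\setminus Y_{j+1}$ are nonempty and no edge joins them. By Claim~\ref{cl:edges}, their sizes add up to less than $n-5\ell$, so $|Y_{j+1}\setminus Y_j|>\ell$. Hence $|Y_r|>r\ell\ge n$, which is impossible.
\end{claimproof}

\begin{claim}\label{cl:absorber}
There is a path $Q$ in $G[U]$ on at most $\ell$ vertices such that, whenever $uv$ is a good edge, at least $n/\sqrt{\ln n}$ distinct edges of $Q$ are absorbers for $(u,v)$.
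\end{claim}
\begin{claimproof}
Let $m:=\lceil4n/(\eta\sqrt{\ln n})\rceil=o(n)$, and choose a uniformly random sequence $a_1,b_1,\dots,a_m,b_m$ of distinct vertices of $U$. Fix a good edge $uv$. At most $4mn$ of the absorbers for $(u,v)$ contain a vertex chosen before $a_i$. So, whatever the earlier choices were, $(a_i,b_i)$ is an absorber for $(u,v)$ with probability at least $\eta-4m/n\ge\eta/2$. The number of such indices $i$ therefore stochastically dominates a binomial variable with parameters $m$ and $\eta/2$. By Fact~\ref{fact:chernoff}, it is less than $n/\sqrt{\ln n}$ with probability at most $\exp(-\eta m/16)=o(n^{-2})$. Hence we can fix a sequence that works for all $(u,v)$ at once.

Discard the pairs $a_ib_i$ that are not edges, and renumber the others. For $i=1,2,\dots$, join $b_i$ to $a_{i+1}$ by a path of length at most $r$ whose internal vertices lie in $U$ and avoid all the retained pairs and all earlier connections. At most $m(r+1)\le\ell$ vertices of $U$ are ever in use, so Claim~\ref{cl:connect} provides each connection. The result is the path $Q$.
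\end{claimproof}

\subsubsection*{Step 4: Covering the graph by few cycles}
Partition $V$ into paths $P_1,\dots,P_N$ by taking $Q$, the paths of $\cP$, and every remaining vertex as a one-vertex path. Then $n-4\ell\le N\le n$. Orient each $P_i$, and let $x_i$ and $y_i$ be its first and last vertex. All these vertices lie in $H$. Define a digraph $D$ on $[N]$ in which $(i,j)$ is an arc if $y_ix_j$ is a good edge of $G$; here $i=j$ is allowed.

Let $I,J\subseteq[N]$ with $|I|+|J|>N$. We apply Claim~\ref{cl:edges} to $\{y_i:i\in I\}$ and $\{x_j:j\in J\}$, and use Claim~\ref{cl:good} to count the bad edges at the smaller of these sets. This gives
\[
e_D(I,J)\ge(5\ell-4\ell)\min\{|I|,|J|\}\ge\tfrac\nu6N\min\{|I|,|J|\}.
\]
By Lemma~\ref{lem:factor}, $D$ has a cycle factor with $t\le N/\sqrt{\ln N}\le n/\sqrt{\ln n}$ cycles. Each cycle $(i_1,\dots,i_s)$ of this factor gives a path $P_{i_1}P_{i_2}\cdots P_{i_s}$ in $G$ whose ends $x_{i_1}$ and $y_{i_s}$ form a good edge. This includes the cases $s=1$ and $s=2$. The resulting paths $R_1,\dots,R_t$ partition $V$, and we number them so that $R_1$ contains $Q$.

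\subsubsection*{Step 5: Merging the cycles}
The path $R_1$ has at least three vertices and its ends are adjacent, so it closes into a cycle containing $Q$. We insert $R_2,\dots,R_t$ into this cycle one at a time, removing one edge of $Q$ each time. Let $u$ and $v$ be the ends of the next path $R_j$. Fewer than $n/\sqrt{\ln n}$ edges of $Q$ have been removed so far. By Claim~\ref{cl:absorber}, the current cycle therefore still has an edge $ab$ with $ua,bv\in E$. Replace $ab$ by the edge $au$, the path $R_j$ and the edge $vb$.

After the last insertion we have a Hamilton cycle of $G$. This proves Proposition~\ref{prop:deterministic}, and with it Theorem~\ref{thm:main}.\qed

\section{Concluding remarks}

\subsection{Parity}
The absorbers of~\cite{GHP} take in single vertices. This changes the parity of a path, which is why odd cycles are needed there. In our proof no single vertex is ever left over, because Hall's theorem is applied after $\cP$ and $Q$ have been fixed and covers the rest exactly. Any imbalance that these paths create is paid for by the slack $5\ell$ in Claim~\ref{cl:edges}.

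\subsection{Robust expanders}
An $n$-vertex graph is a \emph{robust $(\nu,\tau)$-expander}, where $0<\nu\le\tau$, if for every vertex set $S$ with $\tau n\le|S|\le(1-\tau)n$ there are at least $|S|+\nu n$ vertices with at least $\nu n$ neighbours in $S$. Suppose that such a graph has minimum degree at least $20\tau n$, so that~\ref{T1} holds. Let $\tau n\le|S|\le|T|$ and $|S|+|T|\ge(1-\frac\nu2)n$. Shrinking $S$ if necessary, we may assume that $|S|\le\lceil n/2\rceil$. Then at least $\nu n/2$ vertices of $T$ have at least $\nu n$ neighbours in $S$, so~\ref{T2} holds with $\nu^2/2$ in place of $\nu$. Thus Sections~\ref{sec:factor} and~\ref{sec:proof} also give a short proof of the undirected case of the theorem of K\"uhn, Osthus and Treglown~\cite{KOT}.

\end{document}
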